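\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Comp}{Comp}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{Proving the run theorem from the first run}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhuang's generalized run theorem is a reciprocity formula for words
whose run lengths are read along a walk in a digraph. It was deduced
from Gessel's run theorem, which Gessel and Zhuang had proved by
expanding two geometric series and summing over refinements of
compositions. We prove both theorems at once by computing one
coefficient of a product, a computation that takes place inside the
first run of a word. We also recover by hand Zhuang's enumeration of
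permutations whose peaks and valleys all have the same parity.
\end{abstract}

\noindent{\small\textbf{Keywords:} words, permutations, increasing runs,
run networks, noncommutative symmetric functions}

\section{Introduction}

A \textit{word} is a finite, possibly empty, sequence of elements of the
set $\mathbb{P}$ of positive integers. Cutting a word wherever a letter
is followed by a smaller one breaks it into its \textit{increasing
runs}. Thus $255143$ has the three increasing runs $255$, $14$, and $3$.

Gessel's run theorem \cite[Theorem 5.2]{thesis} gives the generating
function for words when each increasing run carries a weight depending
on its length. Zhuang \cite[Theorem 2]{Z} extended it to weights and
restrictions governed by a digraph, called a run network. His theorem
counts permutations by peaks, valleys, and many similar statistics; see
\cite{Z} and, for later applications, \cite{desar}.

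Both theorems say that two series are reciprocals. The proof in
\cite{GZ,Z} expands the reciprocal of one series and rearranges it into
the other. We multiply the two series instead. A weakly increasing
prefix of a word lies inside the first run, so deleting it does not
affect the later runs. Their weights therefore factor out of the
coefficient of the word, and what is left is zero by hypothesis.

Section 2 contains the definitions, the two theorems, and the proof,
which relies on no earlier result about runs. In Section 3 we shorten
the first application in \cite{Z}, replacing its two five-vertex
networks by one network with two vertices.

\section{The run theorem}

\subsection{Definitions and notation}

A \textit{composition} is a finite sequence $L=(L_1,\dots,L_k)$ of
positive integers, and $\varnothing$ denotes the empty composition. We
write $(a,K)$ for the composition $K$ with a new first part $a$
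attached, and we set $(0,K)=K$. The \textit{descent composition}
$\Comp(u)$ of a word $u$ lists the lengths of its increasing runs from
left to right, so that $\Comp(255143)=(3,2,1)$.

Let $A$ be any ring with unity, not necessarily commutative. (In
\cite{Z}, $A$ is a unital algebra over a field of characteristic zero.)
Let $X_1,X_2,\dots$ be indeterminates that commute with $A$ but not with
each other, and put $X_u=X_{u_1}\cdots X_{u_n}$ for a word
$u=u_1\cdots u_n$. Formal series are multiplied by the rule
\begin{equation}\label{e-product}
\Big(\sum_p f(p)X_p\Big)\Big(\sum_q g(q)X_q\Big)
=\sum_u\Big(\sum_{u=pq}f(p)g(q)\Big)X_u .
\end{equation}
We regard an $m\times m$ matrix of series as a series with matrix
coefficients. As usual, a series whose constant term is the identity is
invertible, since a left inverse and a right inverse can each be found
by induction on degree.

The \textit{complete} and \textit{ribbon} noncommutative symmetric
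functions \cite{ncsf} are
\[
\hh_n=\sum_{u_1\le\cdots\le u_n}X_{u_1}\cdots X_{u_n}
\qquad\text{and}\qquad
\rr_L=\sum_{\Comp(u)=L}X_u ,
\]
with $\hh_0=\rr_\varnothing=1$. We need nothing about them beyond these
definitions.

\subsection{Gessel's run theorem}

\begin{thm}[Run Theorem]\label{t-run}
Let $w_0=1$ and $w_1,w_2,\ldots\in A$, and define $v_n\in A$ by
$\sum_{n\ge0}v_nx^n=\big(\sum_{n\ge0}w_nx^n\big)^{-1}$. Then, summing
over all compositions $L=(L_1,\dots,L_k)$,
\[
\sum_L w_{L_1}\cdots w_{L_k}\,\rr_L
=\Big(\sum_{n=0}^\infty v_n\hh_n\Big)^{-1}.
\]
\end{thm}

For commuting weights this is due to Gessel \cite[Theorem 5.2]{thesis},
and closely related results were found by Jackson and Aleliunas
\cite[Theorem 4.1]{JA} and Goulden and Jackson \cite[Theorem 4.2.3]{GJ}.
(We take these three attributions from \cite{GZ,Z}, and have not
examined the original proofs.) Zhuang \cite{Z} observed that the weights
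need not commute. For certain sequences $v_n$, Engbers, Galvin, and
Smyth \cite{EGS} obtain the permutation version from a sign-reversing
involution on ordered set partitions.

The simplest earlier proof that we know is that of Gessel and Zhuang
\cite[Theorem 11]{GZ}, and it is the one on which \cite{Z} rests.
Writing $y_K=(-v_{K_1})\cdots(-v_{K_l})$ and
$\hh_K=\hh_{K_1}\cdots\hh_{K_l}$, it has four steps:
\begin{enumerate}
\item expand the right-hand side as a geometric series
$\sum_K y_K\hh_K$;
\item write $\hh_K$ as the sum of $\rr_L$ over all coarsenings $L$ of
$K$, and exchange the two sums;
\item expand a second geometric series to write $w_n$ as the sum of
$y_K$ over all compositions $K$ of $n$;
\item factor the sum of $y_K$ over all refinements $K$ of $L$, one part
of $L$ at a time.
\end{enumerate}
None of these steps is needed below, and we do not assume
Theorem~\ref{t-run}. It is the special case of the next theorem in which
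the network has one vertex and a loop allowing every length.

\subsection{Zhuang's generalized run theorem}

Let $G$ be a digraph on $[m]=\{1,\dots,m\}$, with loops allowed, in
which each arc $(i,j)$ carries a nonempty set
$P_{i,j}\subseteq\mathbb{P}$. A walk $i_0\to i_1\to\cdots\to i_k$
\textit{reads} the composition $(L_1,\dots,L_k)$ if
$L_t\in P_{i_{t-1},i_t}$ for every $t$. Following \cite{Z}, we call
$(G,P)$ a \textit{run network} if, for all $i$, $j$, and $L$, at most
one walk from $i$ to $j$ reads $L$.

Choose a weight $w_a^{(i,j)}\in A$ for each arc $(i,j)$ and each
$a\in P_{i,j}$, and put $w_a^{(i,j)}=0$ for all other $a\ge1$ and
$i,j\in[m]$. If a walk $i=i_0\to\cdots\to i_k=j$ reads $L$, let
\[
w^{(i,j)}(L)=w_{L_1}^{(i_0,i_1)}\cdots w_{L_k}^{(i_{k-1},i_k)}
\]
be its weight. If there is no such walk, let $w^{(i,j)}(L)=0$. As in
\cite{Z}, we collect the weights into $m\times m$ matrices
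$w_a=[w_a^{(i,j)}]$ and $w(L)=[w^{(i,j)}(L)]$. The walks of length zero
give $w(\varnothing)=I_m$, and we set $w_0=I_m$.

\begin{thm}[Generalized Run Theorem]\label{t-main}
Let $(G,P)$ be a run network on $[m]$ with weights in $A$, and define
$m\times m$ matrices $v_n$ by
\begin{equation}\label{e-v}
\sum_{n=0}^\infty v_nx^n=\Big(\sum_{n=0}^\infty w_nx^n\Big)^{-1}.
\end{equation}
Then, summing over all compositions $L$,
\[
\sum_L w(L)\,\rr_L=\Big(\sum_{n=0}^\infty v_n\hh_n\Big)^{-1}.
\]
\end{thm}

\begin{proof}
First, $w(a,K)=w_a\,w(K)$ for all $a\ge0$. This is trivial for $a=0$.
For $a\ge1$, the product $w_a^{(i,l)}w^{(l,j)}(K)$ is the weight of the
walk $i\to l\to\cdots\to j$ reading $(a,K)$, or zero if there is none,
and such a walk exists for at most one $l$.

Now let $u$ be a nonempty word, with $\Comp(u)=(a,K)$ and $a\ge1$. Its
weakly increasing prefixes are those of lengths $n=0,1,\dots,a$, and
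deleting the one of length $n$ leaves a word with descent composition
$(a-n,K)$. So by \eqref{e-product}, the coefficient of $X_u$ in
$\big(\sum_n v_n\hh_n\big)\big(\sum_L w(L)\rr_L\big)$ is
\begin{equation}\label{e-key}
\sum_{n=0}^{a}v_n\,w(a-n,K)
=\Big(\sum_{n=0}^{a}v_nw_{a-n}\Big)w(K)=0,
\end{equation}
the last equality being \eqref{e-v}. The constant term is
$v_0\,w(\varnothing)=I_m$, so the product is $I_m$.
\end{proof}

For example, the word $255143$ arises in the product in four ways,
\[
|\,255143,\qquad 2\,|\,55143,\qquad 25\,|\,5143,\qquad 255\,|\,143,
\]
and its coefficient is $(v_0w_3+v_1w_2+v_2w_1+v_3w_0)\,w_2w_1=0$.

The earlier proof is already short, but for a word with $N$ letters and
$k$ runs it passes through a sum over all $2^{N-k}$ ways to subdivide
the runs, and it must solve \eqref{e-v} in order to evaluate that sum.
Here we make a single cut in a single run, and use \eqref{e-v} as it
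stands.

The idea of sliding one cut along a word is classical. When $m=1$,
$w_1=1$, and $w_n=0$ for $n\ge2$, we have $v_n=(-1)^n$, and
\eqref{e-key} has just two nonzero terms or none. This is the familiar
cancellation between weakly increasing and strictly decreasing words,
which is also the usual way to prove the reciprocity theorem of
Fr\"oberg \cite{F} and Carlitz, Scoville, and Vaughan \cite{CSV}. Our
proof replaces that cancellation in pairs by the convolution
\eqref{e-v}.

The same computation gives the form of the theorem that is used for
permutations. In \cite{Z,desar} this form is obtained through the
homomorphism $\hh_n\mapsto x^n/n!$, whose value on $\rr_L$ is found in
\cite{GZ} by inclusion-exclusion. Let $\mathfrak{S}_N$ be the set of
permutations of $[N]$, written as words.

\begin{cor}\label{c-perm}
In the setting of Theorem~\ref{t-main}, suppose that $A$ is a
$\mathbb{Q}$-algebra, and let
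$f_N=\sum_{\pi\in\mathfrak{S}_N}w(\Comp(\pi))$. Then
\[
\sum_{N=0}^\infty f_N\frac{x^N}{N!}
=\Big(\sum_{n=0}^\infty v_n\frac{x^n}{n!}\Big)^{-1}.
\]
\end{cor}

\begin{proof}
Let $N\ge1$ and sum \eqref{e-key} over $u\in\mathfrak{S}_N$. To choose a
permutation whose first $n$ letters increase is to choose the set of
those letters and the relative order of the other $N-n$. Hence
$\sum_{n=0}^N\binom{N}{n}v_nf_{N-n}=0$, while $v_0f_0=I_m$.
\end{proof}

\section{Permutations with peaks and valleys of one parity}

\subsection{The generating functions}

A position $i$ of a permutation $\pi$ is a \textit{peak} if
$\pi_{i-1}<\pi_i>\pi_{i+1}$ and a \textit{valley} if
$\pi_{i-1}>\pi_i<\pi_{i+1}$. Let $b_n$ count the permutations in
$\mathfrak{S}_n$ that have peaks and valleys only in even positions, and
let $c_n$ count those that have them only in odd positions. Put
\[
\gamma=\cosh(\sqrt2\,x)\qquad\text{and}\qquad
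\sigma=\frac{\sinh(\sqrt2\,x)}{\sqrt2},
\]
so that $2\sigma^2=\gamma^2-1$. The following is Theorem 4 of \cite{Z},
where it is derived by inverting four $5\times5$ matrices.

\begin{thm}[Zhuang]\label{t-parity}
We have
\[
\sum_{n=0}^\infty b_n\frac{x^n}{n!}
=(1+x)\frac{1+\gamma+x\sigma}{1+\gamma-x\sigma}
\qquad\text{and}\qquad
\sum_{n=0}^\infty c_n\frac{x^n}{n!}
=\frac{1+\gamma+(2+x)\sigma}{1+\gamma-x\sigma}.
\]
\end{thm}

The calculation is much smaller if we begin with the numbers $c_{2n+1}$
rather than with $b_n$. These count the up-up-or-down-down permutations,
which Gessel \cite{uudd} has enumerated by a different method. For their
earlier appearance as balanced permutations in work of Gessel and
Greene, see \cite[Section 3.3]{Z}.

\subsection{Odd length and odd positions}

Record the successive rises and falls of $\pi\in\mathfrak{S}_{2n+1}$ as
a string of $2n$ letters $U$ and $D$. Position $2i$ is neither a peak
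nor a valley exactly when letters $2i-1$ and $2i$ of the string agree.
So $\pi$ is counted by $c_{2n+1}$ exactly when its string has the form
$U^{2a_0}DD\,U^{2a_1}\cdots DD\,U^{2a_r}$ with $r\ge0$ and all
$a_t\ge0$, that is, when
\[
\Comp(\pi)=(2a_0+1,\,1,\,2a_1+1,\,\dots,\,1,\,2a_r+1).
\]
These are the compositions read from vertex $1$ to vertex $2$ in the
directed two-cycle with $P_{1,2}=\{1,3,5,\dots\}$ and $P_{2,1}=\{1\}$.
Only one arc leaves each vertex, so this is a run network. Giving every
allowed length the weight $1$ and writing $g=1/(1-2x^2)$, we get
\[
\sum_{n=0}^\infty v_nx^n
=\begin{bmatrix}1&x/(1-x^2)\\ x&1\end{bmatrix}^{-1}
=\frac12\begin{bmatrix}1+g&-2xg\\ -x-xg&1+g\end{bmatrix}.
\]
Replacing each $x^n$ by $x^n/n!$ turns $g$ into $\gamma$ and $xg$ into
$\sigma$, so
\[
\sum_{n=0}^\infty v_n\frac{x^n}{n!}
=\frac12\begin{bmatrix}1+\gamma&-2\sigma\\ -x-\sigma&1+\gamma\end{bmatrix}.
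\]
The determinant is
$\frac14\big((1+\gamma)^2-2x\sigma-2\sigma^2\big)
=\frac12(1+\gamma-x\sigma)$. By Corollary~\ref{c-perm}, the $(1,2)$
entry of the inverse is
\begin{equation}\label{e-odd}
T=\sum_{n=0}^\infty c_{2n+1}\frac{x^{2n+1}}{(2n+1)!}
=\frac{2\sigma}{1+\gamma-x\sigma}.
\end{equation}

\subsection{The remaining cases}

We finish with three relations from \cite[Section 3]{Z}, whose short
proofs we recall. A permutation of $[N]$ is determined by its last
letter, which can be chosen in $N$ ways, and the relative order of its
other letters. The last letter can create a peak or valley only in
position $N-1$, so it is unrestricted when that position has the allowed
parity. Hence
\[
c_{2n}=2n\,c_{2n-1}\quad(n\ge1)\qquad\text{and}\qquad
b_{2n+1}=(2n+1)\,b_{2n}\quad(n\ge0).
\]
Reversing a permutation of even length changes the parity of every peak
and valley, so $b_{2n}=c_{2n}$.

Both series in Theorem~\ref{t-parity} therefore have even part $1+xT$.
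The first equals $(1+x)(1+xT)$ and the second equals $1+xT+T$.
Substituting \eqref{e-odd} proves Theorem~\ref{t-parity}.\qed

\begin{thebibliography}{99}

\bibitem{desar}
C.~Bsila, C.~E. Cox, A.~S. Hugo, L.~A. Styron, and Y.~Zhuang.
Desarrangements revisited: statistics and pattern avoidance.
\textit{Discrete Math. Theor. Comput. Sci.}, 27(1), 2025.
arXiv:2409.19547.

\bibitem{CSV}
L.~Carlitz, R.~Scoville, and T.~Vaughan.
Enumeration of pairs of sequences by rises, falls and levels.
\textit{Manuscripta Math.}, 19:211--243, 1976.

\bibitem{EGS}
J.~Engbers, D.~Galvin, and C.~Smyth.
Reciprocals of thinned exponential series.
arXiv:2303.14057, 2023.

\bibitem{F}
R.~Fr\"oberg.
Determination of a class of Poincar\'e series.
\textit{Math. Scand.}, 37:29--39, 1975.

\bibitem{ncsf}
I.~M. Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S. Retakh, and
J.-Y. Thibon.
Noncommutative symmetric functions.
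\textit{Adv. Math.}, 112:218--348, 1995.

\bibitem{thesis}
I.~M. Gessel.
\textit{Generating Functions and Enumeration of Sequences}.
PhD thesis, Massachusetts Institute of Technology, 1977.

\bibitem{uudd}
I.~M. Gessel.
Counting up-up-or-down-down permutations.
arXiv:2411.16113, 2024.

\bibitem{GZ}
I.~M. Gessel and Y.~Zhuang.
Counting permutations by alternating descents.
\textit{Electron. J. Combin.}, 21(4):Paper 4.23, 2014.
arXiv:1408.1886.

\bibitem{GJ}
I.~P. Goulden and D.~M. Jackson.
\textit{Combinatorial Enumeration}.
Wiley, New York, 1983.

\bibitem{JA}
D.~M. Jackson and R.~Aleliunas.
Decomposition based generating functions for sequences.
\textit{Canad. J. Math.}, 29:971--1009, 1977.

\bibitem{Z}
Y.~Zhuang.
Counting permutations by runs.
\textit{J. Combin. Theory Ser. A}, 142:147--176, 2016.
arXiv:1505.02308.

\end{thebibliography}

\end{document}
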